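\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fh{{\mathfrak h}}
\newcommand\ft{{\mathfrak t}}
\newcommand\cC{{\mathcal C}}
\newcommand\cS{{\mathcal S}}
\newcommand\bfH{{\mathbf H}}
\newcommand\wt{\operatorname{wt}}
\newcommand\vol{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{subsection}

\begin{document}

\title[Large modules of coinvariant type]{Large modules of coinvariant type for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple module for the rational Cherednik algebra of a complex reflection group is of coinvariant type if it contains the determinant character exactly once. Griffeth constructed such a module of dimension $(g+1)^n$, where $n$ is the rank and $gn/2$ is the number of reflections, and proposed that no larger one exists. We disprove this for infinitely many of the groups $G(\ell,m,n)$. For $G(\ell,1,n)$, we prove the proposed bound, at all parameters, for the modules on which the Dunkl--Opdam subalgebra is diagonalizable.
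\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we study how large a simple module for a rational Cherednik algebra can be if the determinant character occurs in it with multiplicity one. We find that the module which was expected to be the largest is not so for $G(\ell,m,n)$ when $m\ge4$, $\ell\ge 3m$, and $n$ is large. The precise result is Theorem \ref{t:main}.

Let $G\subset GL(\fh)$ be an irreducible complex reflection group of rank $n$. Its diagonal coinvariant ring $R_G$ is the quotient of $\bC[\fh\oplus\fh^*]$ by the ideal generated by the invariants of positive degree. Haiman \cite{Ha2} determined $\dim R_G$ for the symmetric groups. For a real group with Coxeter number $h$, he conjectured in \cite{Ha1} that $R_G$ has a natural quotient of dimension $(h+1)^n$. Gordon \cite{Go} proved this by means of the rational Cherednik algebra, and the result was extended to complex groups in \cite{GG}.

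The mechanism is as follows. A simple module $L$ for a rational Cherednik algebra of $G$ (at $t=1$) is said to be of \emph{coinvariant type} \cite{AG} if $\det$ occurs exactly once in $L|_G$. For the filtration generated by this occurrence, $\operatorname{gr}L$ is a quotient of $R_G\otimes\det$, see \cite[\S3]{Gr4}. Let $d(G)$ denote the largest dimension of a module of coinvariant type, over all values of the parameters. Thus $d(G)\le\dim R_G<\infty$.

Let $g$ be $2/n$ times the number of reflections in $G$. Griffeth \cite{Gr4} proved that
\[
d(G)\ge (g+1)^n,
\]
and he proposed, in the abstract of that paper, that his module is the largest one of coinvariant type. For real groups, $g=h$ and this is Gordon's module. Further modules of coinvariant type were found in type $B$ by Ajila and Griffeth \cite{AG}. They give new information about $R_G$, but Gordon's module remains the largest of those considered there. To our knowledge, no example with $d(G)>(g+1)^n$ was known.

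\begin{theorem}[{also Theorem \ref{t:main}}]\label{t:intro}
Fix $m\ge 4$ and $p\ge2$, and put $\ell=mp$. Then
\[
\liminf_{n\to\infty}\frac{d(G(\ell,m,n))}{(g+1)^n}\ \ge\
\begin{cases}
\frac14\, e^{2-2/m}&\text{if }p\ge4,\\[2pt]
\frac12\, e^{1-1/m}&\text{if }p=3,\\[2pt]
\frac14\, e^{2-4/m}&\text{if }p=2.
\end{cases}
\]
The right hand side exceeds $1$ if $p\ge3$, and also if $p=2$ and $m\ge7$. Moreover, $d(G)>(g+1)^n$ for the rank five group $G=G(30,10,5)$.
\end{theorem}

Our examples are diagonalizable for the commutative subalgebra of Dunkl and Opdam \cite{DO}, as are all the modules used in \cite{AG}. The second result says that there are no such examples when $m=1$, and in particular in type $B$.

\begin{theorem}[{also Theorem \ref{t:bound}}]\label{t:intro2}
Let $\ell\ge2$ and $n\ge3$. At all parameters, every diagonalizable module of coinvariant type for $G(\ell,1,n)$ has dimension at most $(g+1)^n=(\ell n+\ell-1)^n$.
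\end{theorem}

Both proofs use the intertwining operators of \cite{Gr1,Gr2}. A diagonalizable simple module has a basis indexed by the alcoves in a polyhedron, and the occurrences of $\det$ correspond to certain lattice points. Theorem \ref{t:intro2} is then a volume estimate for polytopes having only one such point. On passing to $G(\ell,m,n)$, there are $m-1$ more linear characters that restrict to $\det$, and they must be excluded. Griffeth's module achieves this by shrinking the polytope. We observe that it is enough to impose conditions on one or two order statistics, each of which asymptotically costs only a factor of $2$.

We do not determine $d(G)$. In particular, Theorem \ref{t:intro2} says nothing about modules that are not diagonalizable.

\section{The rational Cherednik algebra of $G(\ell,m,n)$}\label{sec:2}

In this section, we fix the notation and recall the intertwining operators from \cite{DO,Gr1,Gr2}. Throughout, $n\ge3$, $\ell\ge2$, and $\ell=mp$.

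\subsection{The groups}
Let $\zeta=e^{2\pi\sqrt{-1}/\ell}$. The group $W=G(\ell,1,n)\subset GL_n(\bC)$ is generated by the transpositions $s_{ij}$ and the diagonal matrices $\zeta_i$ that have $\zeta$ in position $i$ and $1$ elsewhere. Put $s_i=s_{i,i+1}$. The subgroup $G=G(\ell,m,n)$ consists of the matrices for which the product of the nonzero entries is a $p$-th root of unity. It has $\ell\binom n2+n(p-1)$ reflections, so
\begin{equation}\label{e:g}
g+1=\ell(n-1)+2p-1.
\end{equation}
For $r\in\bZ/\ell\bZ$, let $\theta_r$ be the character of $W$ given by $\theta_r(\zeta_i)=\zeta^{-r}$ and $\theta_r(s_i)=-1$. Then $\det=\theta_{-1}$ and
\begin{equation}\label{e:ind}
\operatorname{Ind}_G^W(\det)=\bigoplus_{r\equiv-1\ (\mathrm{mod}\ p)}\theta_r.
\end{equation}

\subsection{The algebras}
The group $W$ acts on $\bC[x]=\bC[x_1,\dots,x_n]$, with $\zeta_i(x_i)=\zeta^{-1}x_i$. Let $e_{i,k}\in\bC\langle\zeta_i\rangle$ be the idempotent on which $\zeta_i$ acts by $\zeta^{-k}$. The parameters are a number $c\in\bC$ and a function $\delta:\bZ/\ell\bZ\to\bC$ with $\delta_0=0$.

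\begin{definition}
The rational Cherednik algebra $\bfH$ of $W$ is the algebra of operators on $\bC[x]$ generated by $W$, the $x_i$, and the Dunkl operators
\[
y_i=\frac{\partial}{\partial x_i}-\frac1{x_i}\sum_{k=0}^{\ell-1}\delta_ke_{i,k}
-c\sum_{j\ne i}\sum_{k=0}^{\ell-1}\frac1{x_i-\zeta^kx_j}\,(1-\zeta_i^ks_{ij}\zeta_i^{-k}).
\]
\end{definition}

If $\delta_{k+p}=\delta_k$ for all $k$, then the $y_i$ are Dunkl operators for $G$. In that case $G$, the $x_i$, and the $y_i$ generate a rational Cherednik algebra $\bfH_G\subset\bfH$ of $G$, and $\bfH$ is generated by $\bfH_G$ and $\zeta_1$.

The elements
\[
z_i=y_ix_i+c\sum_{j<i}\sum_{k=0}^{\ell-1}\zeta_i^ks_{ij}\zeta_i^{-k}
\]
and the $\zeta_i$ generate a commutative subalgebra $\ft$ of $\bfH$. We call a module \emph{diagonalizable} if it is spanned by $\ft$-eigenvectors. A vector $v$ has \emph{weight} $((u_1,\kappa_1),\dots,(u_n,\kappa_n))$, with entries in $\bC\times\bZ/\ell\bZ$, if
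\begin{equation}\label{e:weight}
\zeta_iv=\zeta^{-\kappa_i}v,\qquad z_iv=(u_i-\delta_{\kappa_i+1})v.
\end{equation}

\subsection{Intertwining operators}\label{s:inter}
Assume that $c\ne0$, and let $L$ be a diagonalizable module. In $\bfH$ one has
\[
z_is_i=s_iz_{i+1}-c\sum_{k=0}^{\ell-1}\zeta_i^k\zeta_{i+1}^{-k}.
\]
Consequently, \emph{no weight of $L$ has two equal consecutive entries}. Indeed, if the entries $i$ and $i+1$ of the weight of $v\neq0$ were equal, then $v$ and $s_iv$ would span a Jordan block for $z_i$. We may therefore define operators $\sigma_i$ on $L$ by
\begin{equation}\label{e:sigma}
\sigma_iv=\begin{cases}s_iv+\dfrac{\ell c}{u_i-u_{i+1}}\,v&\text{if }\kappa_i=\kappa_{i+1},\\[6pt] s_iv&\text{if }\kappa_i\ne\kappa_{i+1},\end{cases}
\end{equation}
for $v$ as in (\ref{e:weight}). Put also
\[
\Phi=x_ns_{n-1}\cdots s_1,\qquad \Psi=y_1s_1\cdots s_{n-1}.
\]
The algebra $\bfH$ is generated by $\ft$, the $s_i$, $\Phi$, and $\Psi$.

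The operator $\sigma_i$ exchanges the entries $i$ and $i+1$ of a weight. The operator $\Phi$ adds $(1,1)$ to the first entry and moves it to the end, and $\Psi$ has the inverse effect on weights. We have
\begin{equation}\label{e:square}
\begin{gathered}
\Psi\Phi v=(u_1-\delta_{\kappa_1+1})v,\qquad \Phi\Psi v=(u_n-1-\delta_{\kappa_n})v,\\
\sigma_i^2v=\Big(1-\frac{\ell^2c^2}{(u_i-u_{i+1})^2}\Big)v\quad\text{if }\kappa_i=\kappa_{i+1},
\end{gathered}
\end{equation}
and $\sigma_i^2v=v$ if $\kappa_i\neq\kappa_{i+1}$. The $\sigma_i$ satisfy the braid relations, and for $1\le i\le n-2$,
\begin{equation}\label{e:braid}
\begin{gathered}
\Phi\sigma_{i+1}=\sigma_i\Phi,\qquad \Psi\sigma_i=\sigma_{i+1}\Psi,\\
\Phi^2\sigma_1=\sigma_{n-1}\Phi^2,\qquad \Psi^2\sigma_{n-1}=\sigma_1\Psi^2,\qquad \Psi\sigma_{n-1}\Phi=\Phi\sigma_1\Psi.
\end{gathered}
\end{equation}
For the last relation, note that $\Psi s_{n-1}\Phi-\Phi s_1\Psi=[y_1,x_n]s_{1n}$ acts on $v$ by $\ell c$ if $\kappa_n=\kappa_1+1$ and by $0$ otherwise. By (\ref{e:square}), this cancels the contribution of the second term in (\ref{e:sigma}).

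In the formal verification of these relations, a zero denominator can arise in two cases only. One is the braid relation for $\sigma_i,\sigma_{i+1}$ when the entries $i$ and $i+2$ are equal, and then $\sigma_iv=\sigma_{i+1}v=0$. The other is the last relation in (\ref{e:braid}) when $(u_n,\kappa_n)=(u_1+1,\kappa_1+1)$, and then $\Phi v=\Psi v=0$. In both cases the two sides vanish on $v$, so the relations hold on all of $L$.

\section{Diagonalizable modules for $G(\ell,1,n)$}\label{sec:3}

In \S\ref{s:chamber} and \S\ref{s:facets}, we assume that $c\ne0$ and that $L$ is a finite dimensional simple diagonalizable $\bfH$-module.

\subsection{The polytope of a module}\label{s:chamber}
The diagonalizable simple modules in category $\mathcal O$ were described by tableaux in \cite{Gr3}, and their restrictions to $W$ in \cite{FGM}; see \cite{SV} for the analogous theory in type $A$. Proposition \ref{p:chamber} and Lemma \ref{l:det} are versions of these descriptions in terms of polytopes. We include their proofs.

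Fix $0\ne v\in L$ of weight $((u_1,\kappa_1),\dots,(u_n,\kappa_n))$. The hyperplanes $a_i=k$ and $a_j-a_i=k$, $k\in\bZ$, form an affine arrangement of type $A_n$ in $\bR^n$. Its alcoves have volume $1/n!$. Let $A_0$ be the alcove $1>a_1>\dots>a_n>0$. For an alcove $A$ and $a\in A$, let $\wt(A)$ be the list of the pairs
\[
(u_i+\lfloor a_i\rfloor,\ \kappa_i+\lfloor a_i\rfloor),
\]
arranged in decreasing order of the fractional parts of the $a_i$.

Crossing a wall $a_j-a_i=k$ exchanges two consecutive entries of $\wt(A)$, and we attach to this crossing the corresponding $\sigma_t$. To a crossing of $a_i=k$ we attach $\Phi$ if $a_i$ increases and $\Psi$ if it decreases. Applying these operators to $v$ along a minimal gallery from $A_0$ to $A$, we obtain a vector $v_A$ of weight $\wt(A)$, possibly zero. Any two such galleries are related by moves around faces of codimension two, and these moves are the braid relations and (\ref{e:braid}). So $v_A$ is well defined.

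Call the hyperplane $a_j-a_i=k$ \emph{null} if $(u_i,\kappa_i)=(u_j+k,\kappa_j+k)$. By \S\ref{s:inter}, $v_A=0$ whenever $A$ has a null wall. For every other hyperplane, crossing it and coming back is multiplication by a scalar, which by (\ref{e:square}) depends only on the hyperplane. Call the hyperplane \emph{singular} if this scalar is zero. Let $\cC$ be the component containing $A_0$ of the complement of the singular hyperplanes.

\begin{proposition}\label{p:chamber}
The set $\cC$ meets no null hyperplane, and $\{v_A:A\subset\cC\}$ is a basis of $L$. If $A\not\subset\cC$, then $v_A=0$. In particular, $\dim L=n!\vol(\cC)$.
\end{proposition}

\begin{proof}
We first show that two distinct alcoves $A,A'$ of the same weight are separated by a null hyperplane. Choose $a\in A$ and $a'\in A'$ with the same set of fractional parts, and let $\tau$ be the permutation such that $a'_{\tau(i)}-a_i\in\bZ$. The equality of weights gives $u_i+a_i=u_{\tau(i)}+a'_{\tau(i)}$, so $\tau\ne1$. It also shows that $\tau$ preserves each class of indices for which the pairs $(u_i,\kappa_i)$ are congruent modulo $\bZ(1,1)$. Hence there are $i,j$ in one class for which the real numbers $u_i+a_i-u_j-a_j$ and $u_i+a'_i-u_j-a'_j$ have opposite signs. The hyperplane $u_i+a_i=u_j+a_j$ is null, as required.

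If $v_A\ne0$, then $A$ has no null wall, and crossing a nonsingular wall sends $v_A$ to a nonzero vector. By induction along galleries in the convex set $\cC$, we get that $v_A\ne0$ for all $A\subset\cC$. Thus $\cC$ meets no null hyperplane, and these vectors have distinct weights.

The operator attached to a crossing from $A$ to $A'$ sends $v_A$ to a multiple of $v_{A'}$, and to zero if $A\not\subset\cC$ and $A'\subset\cC$. So the $v_A$ span $L$, and those with $A\not\subset\cC$ span a submodule. This submodule does not contain $v$. Indeed, if $A\ne A_0$ has the same weight as $A_0$, then a gallery from $A_0$ to $A$ crosses a null hyperplane, and $v_A=0$. Since $L$ is simple, the submodule is zero.
\end{proof}

\subsection{Facets and the determinant}\label{s:facets}
Put $a_0=0$. Each facet of $\cC$ is given by an inequality $a_j-a_i<k$, with $0\le i,j\le n$ and $k\in\bZ$. We record it as an \emph{arrow} $j\to i$ of \emph{length} $k$. The length of a directed path is the sum of the lengths of its arrows. Since $\cC$ is nonempty and the facet inequalities are irredundant:
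\begin{enumerate}
\item[(F1)] every directed cycle has positive length;
\item[(F2)] if $j\to i$ is an arrow of length $k$, every other path from $j$ to $i$ has length greater than $k$.
\end{enumerate}
Call an arrow \emph{inner} if $i,j\ne0$. For an inner arrow, (\ref{e:square}) gives
\begin{equation}\label{e:sign}
\kappa_i=\kappa_j+k,\qquad u_i=u_j+k+\varepsilon\ell c,\qquad \varepsilon=\pm1.
\end{equation}
We call $\varepsilon$ the \emph{sign} of the arrow. Suppose that $A\subset\cC$ has a wall in this facet. Then the entries of $\wt(A)$ coming from $i$ and $j$ are in positions $t$ and $t+1$ respectively, for some $t$, and $\sigma_tv_A=0$. By (\ref{e:sigma}),
\begin{equation}\label{e:wall}
s_tv_A=-\varepsilon v_A.
\end{equation}

\begin{lemma}\label{l:two}
Let $j\to i\to i'$ be inner arrows of lengths $k,k'$ and of opposite signs, with $j\ne i'$. Then there is another simple path from $j$ to $i'$ of length at most $k+k'$.
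\end{lemma}

\begin{proof}
Suppose not. Substitute $a_j=a_i+k$ and $a_i=a_{i'}+k'$ in the remaining facet inequalities. We claim that the resulting system has a solution. A finite system of strict inequalities on differences is solvable if and only if its simple cycles have positive length. Beyond (F1), we must therefore check that each path from one of $j,i,i'$ to another, using neither of the two given arrows, is longer than the prescribed difference of coordinates. For paths from $j$ to $i$ or from $i$ to $i'$, this is (F2). For paths from $j$ to $i'$, it is our assumption. For the three reverse directions, it is (F1).

So the two facets meet in a face of codimension two. The alcove $A\subset\cC$ adjacent to a generic point of this face has walls in both facets. By (\ref{e:wall}), two adjacent transpositions $s_t,s_{t+1}$ act on $v_A$ by opposite signs. This contradicts $s_ts_{t+1}s_t=s_{t+1}s_ts_{t+1}$.
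\end{proof}

For $b\in\bZ^n$, let $Q_b=b+(0,1)^n$, and let $L_b$ be the span of the $v_A$ with $A\subset\cC\cap Q_b$. Then $L=\bigoplus_bL_b$. Each $L_b$ is stable under $\ft$ and $W$, and it is generated over them by any one of its basis vectors. It can contain $\det$ only if $\kappa_i+b_i=-1$ in $\bZ/\ell\bZ$ for all $i$.

\begin{lemma}\label{l:det}
Suppose that $\kappa_i+b_i=-1$ for all $i$, and put $b_0=0$. Then $L_b$ contains $\det$ if and only if $b_j-b_i\le k$ for every arrow $j\to i$ of length $k$, with strict inequality when $i=0$ and when the arrow is inner of sign $-1$.
\end{lemma}

\begin{proof}
For $Q_b$ to meet $\cC$, it is necessary that $b_j-b_i\le k$ for all arrows, with strict inequality when $i=0$. Assume this, and call an inner arrow \emph{tight} if $b_j-b_i=k$. Inside $Q_b$, the set $\cC$ is defined by the inequalities $a_j-b_j<a_i-b_i$ for the tight arrows. By (F1), these generate a partial order, so $\cC\cap Q_b$ is nonempty. By (F2), each tight arrow is a covering relation, so it gives a wall of an alcove in $\cC\cap Q_b$. We must show that $L_b$ contains $\det$ if and only if all tight arrows have sign $+1$.

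Suppose that $\sum\gamma_Av_A\in L_b$ is nonzero and antisymmetric. If $A,A'\subset\cC\cap Q_b$ are adjacent, then $v_A,v_{A'}$ span a plane stable under the corresponding $s_t$, and neither is an eigenvector of $s_t$. So $\gamma_A=0$ if and only if $\gamma_{A'}=0$. By convexity, all $\gamma_A$ are nonzero, and (\ref{e:wall}) shows that the tight arrows have sign $+1$.

Conversely, assume this condition. Fix $A_1\subset\cC\cap Q_b$. For $A\subset\cC\cap Q_b$, let $w_A$ be obtained from $v_{A_1}$ along a minimal gallery; these vectors form a basis of $L_b$. Write $D_t(A)$ for the difference between the first components of the entries $t$ and $t+1$ of $\wt(A)$. Define $\varphi(w_A)$ to be the product of the numbers $-1+\ell c/D_t(B)$ over the steps of the gallery, where the step leaves $B$ by means of $\sigma_t$. This product depends only on the hyperplanes separating $A$ from $A_1$. We claim that
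\[
\varphi(\sigma_tw_A)=\Big(-1+\frac{\ell c}{D_t(A)}\Big)\varphi(w_A).
\]
For a step away from $A_1$ inside $\cC$, this is the definition. For a step towards $A_1$, it follows from (\ref{e:square}). For a step out of $\cC$, both sides vanish, since $D_t(A)=\ell c$. Thus $\varphi$ is a nonzero linear form with $\varphi\circ s_t=-\varphi$ for all $t$.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{t:bound}
Let $c$ and $\delta$ be arbitrary, and let $L$ be a diagonalizable $\bfH$-module of coinvariant type. There are positive integers $n_1,\dots,n_r$ with sum $n$ such that
\begin{equation}\label{e:bound}
\dim L\ \le\ n!\prod_{s=1}^r\frac{(\ell n_s+\ell-1)^{n_s}}{n_s!}\ \le\ (\ell n+\ell-1)^n.
\end{equation}
\end{theorem}

\begin{proof}
We begin with the second inequality. The function
\[
\xi\mapsto(n+\xi)^{-n}\prod_s(n_s+\xi)^{n_s}
\]
has nonnegative logarithmic derivative for $\xi\ge0$, so we may replace $\xi=1-1/\ell$ by $\xi=1$. The inequality then follows from $(k+1)^k/k!=\prod_{t=1}^k(1+1/t)^t$, since the factors increase with $t$.

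\medskip

Suppose that $c\ne0$. The copy of $\det$ lies in one of the spaces $L_b$. Replacing $v$ by a basis vector of that space, we may assume that $b=0$ and that all $\kappa_i=-1$. Since $A_0\subset\cC$, all arrows have nonnegative length, and those ending at $0$ have length at least $1$. By (\ref{e:sign}), inner arrows have length divisible by $\ell$. By Lemma \ref{l:det}, the inner arrows of length $0$ have sign $+1$; call them \emph{weak}. Call an inner arrow \emph{strict} if it has length $\ell$ and sign $-1$. The number $u_j$ changes by $\ell c$ along a weak arrow and by $\ell-\ell c$ along a strict one.

The numbers $u_1,\dots,u_n$ are distinct. Indeed, if $u_i=u_j$, then the hyperplane $a_i=a_j$ is null and misses $\cC\cap Q_0$. So $i$ and $j$ are joined by a directed path of weak arrows, which is impossible because $c\ne0$. Consequently, each vertex has at most one outgoing and one incoming arrow of each of the two kinds, and neither kind forms a cycle.

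\smallskip

\emph{Claim 1. If no strict arrow leaves $j$, then $a_j<\ell$ on $\cC$.}

Suppose first that no weak arrow leaves $j$. Let $b$ have coordinate $\ell$ in position $j$ and $0$ elsewhere. It satisfies all the conditions of Lemma \ref{l:det}, except possibly the one for an arrow $j\to0$. Since $L_b$ does not contain $\det$, there is such an arrow of length at most $\ell$, as desired.

Now let $j\to i$ be weak. If no strict arrow leaves $i$, then $a_j<a_i<\ell$, by induction on the number of weak arrows that can be followed from $j$. Otherwise, let $i\to i'$ be strict, so that $u_{i'}=u_j+\ell$. Lemma \ref{l:two} gives another simple path from $j$ to $i'$ of length at most $\ell$. If it passes through $0$, then $a_j<\ell$. Suppose it does not. Its first arrow is not $j\to i$, by (F2) applied to $i\to i'$. So the first arrow has length $\ell$ and some sign $\varepsilon$, and the remaining $q\ge0$ arrows are weak. Then $u_{i'}=u_j+\ell+(\varepsilon+q)\ell c$, which forces $\varepsilon=-1$. Thus a strict arrow leaves $j$, a contradiction.

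\smallskip

\emph{Claim 2. If no strict arrow enters $j$, then $-a_j<\ell-1$ on $\cC$.}

The proof is the same with the arrows reversed, apart from two points. If no weak arrow enters $j$, we take $b_j=-\ell$, and Lemma \ref{l:det} gives an arrow $0\to j$ of length at most $\ell-1$. Next, if a path from $i'$ to $j$ of length at most $\ell$ passes through $0$, then its part from $0$ to $j$ has length at most $\ell-1$, because the arrow entering $0$ has positive length.

\smallskip

The strict arrows divide $\{1,\dots,n\}$ into directed paths, with $n_1,\dots,n_r$ vertices, say. For such a path $j_1\to\dots\to j_k$, the $k+1$ functions
\[
\ell-1+a_{j_1},\qquad \ell-a_{j_t}+a_{j_{t+1}}\quad(1\le t<k),\qquad \ell-a_{j_k}
\]
are positive on $\cC$, and their sum is $\ell k+\ell-1$. They cut out a simplex in $\bR^k$ of volume $(\ell k+\ell-1)^k/k!$. The set $\cC$ lies in the product of these simplices, and Proposition \ref{p:chamber} gives (\ref{e:bound}).

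\medskip

Finally, suppose that $c=0$. Then $\bfH=\bfH_1^{\otimes n}\rtimes S_n$, where $\bfH_1$ is the Cherednik algebra of $\bZ/\ell\bZ$. By Clifford theory, $L$ is induced from $\bigotimes_s(Y_s^{\otimes|\lambda_s|}\otimes S^{\lambda_s})$, for distinct finite dimensional simple $\bfH_1$-modules $Y_s$ and Specht modules $S^{\lambda_s}$. Each $Y_s$ has a basis $w,xw,x^2w,\dots$ along which $\kappa$ takes consecutive values. If the value $-1$ occurs $k_s$ times, then $\dim Y_s\le\ell k_s+\ell-1$.

By Schur--Weyl duality, the multiplicity of $\det$ in $L$ is the product of the dimensions of the Schur modules of $GL_{k_s}$ attached to the transposes of the $\lambda_s$. It equals $1$ only if all rows of $\lambda_s$ have length $k_s$, for every $s$. If there are $d_s$ rows, then $\dim S^{\lambda_s}\le|\lambda_s|!/(k_s!)^{d_s}$. This gives (\ref{e:bound}), with each $k_s$ repeated $d_s$ times.
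\end{proof}

\section{Large modules for $G(\ell,m,n)$}\label{sec:4}

We keep the notation of section \ref{sec:2}. The results of section \ref{sec:3} are not needed here.

\subsection{The polynomial representation}
Assume that
\begin{equation}\label{e:generic}
tc\notin\bZ\quad\text{for }1\le t\le2n,\qquad\text{and}\qquad \delta_{k+p}=\delta_k\quad\text{for all }k.
\end{equation}
For $\mu\in\bZ_{\ge0}^n$, let $\mu^-$ be its nondecreasing rearrangement, and put
\[
\rho_i(\mu)=\#\{j<i:\mu_j<\mu_i\}+\#\{j>i:\mu_j\le\mu_i\}.
\]
The numbers $\rho_i(\mu)$ are a permutation of $0,\dots,n-1$. We need the following properties of the nonsymmetric Jack polynomials.

\begin{theorem}[{\cite{DO}, \cite{Gr1}, \cite[\S\S5--7]{Gr2}}]\label{t:jack}
Under the assumption (\ref{e:generic}), the module $\bC[x]$ has a basis $\{f_\mu:\mu\in\bZ_{\ge0}^n\}$ such that:
\begin{enumerate}
\item $f_\mu$ is a weight vector with $u_i=\mu_i+1-\ell c\rho_i(\mu)$ and $\kappa_i=\mu_i$;
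\item $s_if_\mu=f_\mu$ if $\mu_i=\mu_{i+1}$, and otherwise $\sigma_if_\mu$ is a nonzero multiple of $f_{s_i\mu}$;
\item $\Phi f_\mu=f_{(\mu_2,\dots,\mu_n,\mu_1+1)}$;
\item $\Psi f_\mu=(\mu_n-\delta_{\mu_n}-\ell c\rho_n(\mu))f_{(\mu_n-1,\mu_1,\dots,\mu_{n-1})}$, which is $0$ if $\mu_n=0$.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{barrier} is a pair of integers $(t,a)$, with $1\le t\le n$ and $a\ge1$, such that
\begin{equation}\label{e:barrier}
a=\delta_a+\ell c(t-1).
\end{equation}
Two elements of $\bZ_{\ge0}^n$ lie in the same \emph{region} if the inequality $\mu^-_t\ge a$ holds for both or for neither of them, for every barrier $(t,a)$.
\end{definition}

The description of the composition factors over $\bfH$ in the next proposition is a special case of \cite[\S7]{Gr2}.

\begin{proposition}\label{p:region}
For every region $\cS$, the $\bfH$-module $\bC[x]$ has a subquotient $L_\cS$ with basis $\{f_\mu:\mu\in\cS\}$, and $L_\cS$ is simple as an $\bfH_G$-module. The multiplicity of $\det$ in $L_\cS|_G$ is the number of $\nu\in\cS$ such that
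\begin{equation}\label{e:det}
\nu_1<\dots<\nu_n,\qquad \nu_1\equiv\dots\equiv\nu_n\ (\mathrm{mod}\ \ell),\qquad \nu_1\equiv-1\ (\mathrm{mod}\ p).
\end{equation}
\end{proposition}

\begin{proof}
The $\sigma_i$ do not change $\mu^-$, and $\Phi$ does not lower any of its coordinates. The operator $\Psi$ lowers by one the coordinate $\mu_t^-=\mu_n$, where $t=\rho_n(\mu)+1$. When $\mu_n\ge1$, it kills $f_\mu$ exactly if $(t,\mu_n)$ is a barrier. Hence, for every barrier $(t,a)$, the $f_\mu$ with $\mu_t^-\ge a$ span a submodule. Intersect those of these submodules that contain $\{f_\mu:\mu\in\cS\}$, and take the image modulo the sum of the others. This is $L_\cS$.

The $z_i$ and the diagonal matrices in $G$ generate a commutative subalgebra of $\bfH_G$. Suppose that it acts on $f_\mu$ and $f_{\mu'}$ by the same character. The elements $\zeta_i^m$ give $\mu_i\equiv\mu_i'\pmod p$, and then the $z_i$ give
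\[
\mu_i-\mu_i'=\ell c\,d_i,\qquad d_i=\rho_i(\mu)-\rho_i(\mu').
\]
The elements $\zeta_i\zeta_j^{-1}$ now give $c(d_i-d_j)\in\bZ$. By (\ref{e:generic}), the $d_i$ are all equal. Their sum is zero, so $\mu=\mu'$. Thus every $\bfH_G$-submodule of $L_\cS$ is spanned by some of the $f_\mu$. It is therefore stable under $\zeta_1$, and so under $\bfH$.

The nondecreasing elements of $\cS$ are closed under coordinatewise minimum, so there is a least one, $\nu^0$. If $\nu\in\cS$ is another nondecreasing element, lower by one the first coordinate in which it differs from $\nu^0$. The result $\nu'$ is nondecreasing and lies in $\cS$. By Theorem \ref{t:jack}, $f_\nu$ and $f_{\nu'}$ generate the same submodule. Hence every $f_\mu$, $\mu\in\cS$, generates the same submodule as $f_{\nu^0}$, and $L_\cS$ is simple.

For nondecreasing $\nu$, the $f_\mu$ with $\mu^-=\nu$ span a $W$-module generated by $f_\nu$. By Theorem \ref{t:jack}(1),(2) and a dimension count, it is induced from the character of $(\bZ/\ell\bZ)^n\rtimes\operatorname{Stab}_{S_n}(\nu)$ that sends $\zeta_i$ to $\zeta^{-\nu_i}$ and is trivial on the stabilizer. So it contains $\theta_r$ once if the $\nu_i$ are distinct and all congruent to $r$ modulo $\ell$, and not at all otherwise. The last claim follows from (\ref{e:ind}).
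\end{proof}

\begin{lemma}\label{l:choose}
Let $(t_1,a_1),\dots,(t_r,a_r)$ be pairs with $1\le t_i\le n$ and $a_i\ge1$. Suppose that the $a_i$ are distinct and nonzero modulo $p$. Then there are parameters satisfying (\ref{e:generic}) whose barriers are exactly these pairs.
\end{lemma}

\begin{proof}
Take $c$ irrational. Let $\delta$ be equal to $a_i-\ell c(t_i-1)$ on the class of $a_i$ modulo $p$, to $0$ on the class of $0$, and to a number outside $\bQ+\bQ c$ on the other classes. Now compare the coefficients of $1$ and $c$ in (\ref{e:barrier}).
\end{proof}

\subsection{A counting lemma}
Let $N,b,k$ be positive integers with $2b<N$. Let $D_1(N,b,k)$ be the number of $\mu\in\{0,\dots,N-1\}^n$ having fewer than $k$ coordinates among the $b$ largest values. Let $D_2(N,b,k)$ be the number of those that also have fewer than $k$ coordinates among the $b$ smallest values. Put
\[
F_k(\beta)=e^{-\beta}\sum_{s=0}^{k-1}\frac{\beta^s}{s!}.
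\]

\begin{lemma}\label{l:count}
Fix $b$, $k$, and an integer $q$. Put $N=g+1+q$, with $g$ as in (\ref{e:g}). Then
\[
\lim_{n\to\infty}\frac{D_i(N,b,k)}{(g+1)^n}=e^{q/\ell}\,F_k(b/\ell)^i,\qquad i=1,2.
\]
Moreover, $\lim_{k\to\infty}F_k(k-\alpha)=1/2$ for every $\alpha\in\bR$.
\end{lemma}

\begin{proof}
We have $(N/(g+1))^n\to e^{q/\ell}$ and
\[
\frac{D_2(N,b,k)}{N^n}=\sum_{0\le r,s<k}\frac{n!}{r!\,s!\,(n-r-s)!}\Big(\frac bN\Big)^{r+s}\Big(1-\frac{2b}N\Big)^{n-r-s}.
\]
Since $nb/N\to\beta=b/\ell$, the general term tends to $e^{-2\beta}\beta^{r+s}/(r!\,s!)$. The case of $D_1$ is the same, with a single sum. The number $F_k(\beta)$ is the probability that a Poisson variable of mean $\beta$ is less than $k$, so the last claim follows from the central limit theorem.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{t:main}
Fix $m\ge4$ and $p\ge2$, put $\ell=mp$, and let
\[
\gamma=\liminf_{n\to\infty}\frac{d(G(\ell,m,n))}{(g+1)^n}.
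\]
\begin{enumerate}
\item If $p\ge4$, then $\gamma\ge\frac14e^{2-2/m}>1$.
\item If $p\ge3$, then $\gamma\ge\frac12e^{1-1/m}>1$. This bound is already obtained from simple quotients of the polynomial representation.
\item If $p=2$, then $\gamma\ge\frac14e^{2-4/m}$, which exceeds $1$ for $m\ge7$.
\item For $G(30,10,5)$, where $(g+1)^5=125^5$, there are parameters at which the simple quotient of the polynomial representation is of coinvariant type and has dimension $375\cdot95^4>125^5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\ge2$, $n\ge2k$, and $j=n+1-k$, so that $k<j<n$. In each case we specify the barriers and a region $\cS$, and we check that $\cS$ contains exactly one solution $\nu$ of (\ref{e:det}). By Proposition \ref{p:region}, $L_\cS$ is then an $\bfH_G$-module of coinvariant type, of dimension $|\cS|$. Note that (\ref{e:det}) implies $\nu_{t+1}\ge\nu_t+\ell$.

\medskip

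\emph{Case} (1). Put $b=\ell k-p+1$ and $N=\ell n+\ell-1$, so that $N-b=\ell j+p-2$. The numbers $b$, $N-b$, $N$ are congruent to $1,-2,-1$ modulo $p$, and these residues are distinct and nonzero. By Lemma \ref{l:choose}, we can take the barriers to be $(k,b)$, $(j,N-b)$, and $(n,N)$. Let
\begin{equation}\label{e:S2}
\cS=\{\mu:\ \mu_k^-\ge b,\ \ \mu_j^-<N-b,\ \ \mu_n^-<N\}.
\end{equation}
Then $|\cS|=D_2(N,b,k)$. The sequence $\nu_t=\ell t-1$ lies in $\cS$ and satisfies (\ref{e:det}).

Let $\nu\in\cS$ be any solution of (\ref{e:det}). The congruence modulo $p$ improves the first two inequalities in (\ref{e:S2}) to $\nu_k\ge\ell k-1$ and $\nu_j\le\ell j-1$. Since $\nu_j-\nu_k\ge\ell(j-k)$, both are equalities. So all $\nu_t$ are congruent to $-1$ modulo $\ell$. There are exactly $n$ such integers in $[0,N)$, and hence $\nu_t=\ell t-1$.

Here $N-(g+1)=2\ell-2p$. Lemma \ref{l:count} gives
\[
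\gamma\ge e^{2-2/m}F_k\Big(k-\frac{p-1}\ell\Big)^2
\]
for every $k$, and we let $k\to\infty$. The limit exceeds $1$ because $e^{3/4}>2$.

\medskip

\emph{Cases} (2) \emph{and} (4). Let $\eta\in\{0,1\}$, and put
\[
a=\ell(j-1)+2p-1-\eta,\qquad N=\ell n+p-2+\eta.
\]
Modulo $p$, these are $-1$ and $-2$ in some order. As $p\ge3$, we can take the barriers to be $(j,a)$ and $(n,N)$. Let
\[
\cS=\{\mu:\ \mu_j^-<a,\ \ \mu_n^-<N\}.
\]
This region contains $0$, so $L_\cS$ is the simple quotient of $\bC[x]$. The sequence $\nu_t=\ell(t-1)+p-1$ lies in $\cS$ and satisfies (\ref{e:det}).

For any solution $\nu\in\cS$ of (\ref{e:det}), the congruence modulo $p$ gives $\nu_1\ge p-1$ and $\nu_j\le\ell(j-1)+p-1$. Both must be equalities, so all $\nu_t$ are congruent to $p-1$ modulo $\ell$. There are exactly $n$ such integers in $[0,N)$, and the solution is unique.

For (2), take $\eta=1$. Then $N-a=\ell k-p+1$ and $N-(g+1)=\ell-p$. For large $n$ we have $|\cS|=D_1(N,\ell k-p+1,k)$, and we conclude by Lemma \ref{l:count} as before.

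For (4), take $\eta=0$ and $k=2$, with $\ell=30$, $p=3$, $n=5$. Then $a=95$ and $N=151$, and the solution of (\ref{e:det}) is $(2,32,62,92,122)$. The region consists of the $\mu\in\{0,\dots,150\}^5$ with at most one coordinate greater than $94$. Therefore
\[
|\cS|=95^5+5\cdot56\cdot95^4=375\cdot95^4=30\,543\,984\,375,
\]
while $125^5=30\,517\,578\,125$.

\medskip

\emph{Case} (3). Now $\ell=2m$. There are too few residues for Lemma \ref{l:choose}, so we use a rational value of $c$. Suppose that $j-1=n-k$ is prime to $m-1$, and put
\[
c=1+\frac{m-1}{m(j-1)},\qquad b=\ell k-3,\qquad N=\ell n+\ell-5.
\]
The denominator of $c$ is $m(j-1)$, which exceeds $2n$ when $n>2k$. Let $\delta$ be $0$ on the even classes and $b-\ell c(k-1)$ on the odd classes. Then (\ref{e:generic}) holds.

For $t\in\bZ$, the number $\ell ct=\ell t+2(m-1)t/(j-1)$ is an even integer if and only if $j-1$ divides $t$. Also $\ell c(j-1)=\ell j-2=N-b$. It follows from (\ref{e:barrier}) that the only barrier $(t,a)$ with $a$ even is $(j,N-b)$, and that those with $a$ odd are $(k,b)$ and $(n,N)$.

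Define $\cS$ by (\ref{e:S2}). It contains the solution $\nu_t=\ell t-3$ of (\ref{e:det}). Any solution in $\cS$ has $\nu_k\ge\ell k-3$ and $\nu_j\le\ell j-3$, so its coordinates are congruent to $-3$ modulo $\ell$. There are exactly $n$ such integers in $[0,N)$, and the solution is unique.

Fix $K\ge2$. For every large $n$, there is $k\in[K,K+m)$ with $n-k$ prime to $m-1$. Since $N-(g+1)=2\ell-8$, Lemma \ref{l:count} gives
\[
\gamma\ge e^{2-4/m}\min_{K\le k<K+m}F_k(k-3/\ell)^2,
\]
and we let $K\to\infty$. The last assertion of (3) holds because $e^{5/7}>2$.
\end{proof}

\begin{remark}
Since $\dim R_G\ge d(G)$, the same lower bounds hold for the diagonal coinvariant rings. When these bounds exceed $1$, the ratio $\dim R_G/(g+1)^n$ therefore does not tend to $1$, contrary to \cite[Conjecture 1.1]{Gr4}. Theorem \ref{t:main} says more, namely that an excess of order $(g+1)^n$ is realized by a single simple module.
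\end{remark}

\end{document}
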